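# Strong approximation for stacky curves, tame or wild

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which stacky curves over a global field satisfy strong approximation, with no restriction on the genus or the stabilizers and with no place removed. For every stacky curve of genus less than 1, we show that descent along the universal cover is the only obstruction to strong approximation. The Brauer–Manin obstruction is the only one if and only if the geometric fundamental group is abelian. This extends Christensen's theorem for genus less than 1/2, removes the tameness hypothesis from Santens's theorem for genus less than 1, and proves the converses.

## 1. Introduction

Let $k$ be a global field of characteristic $p\ge0$, with algebraic closure $\kappa$ and adèle ring $\mathbf A$. A *stacky curve* over $k$ is a smooth, proper, geometrically connected, one-dimensional Deligne–Mumford stack $X$ containing a dense open subscheme. Its coarse space $C$ is a smooth projective curve. Put $\bar X=X_\kappa$.

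For $P\in C(\kappa)$, let $K_P$ be the completion of $\kappa(C)$ at $P$. Let $L_P$ be the completed function field of an étale chart of $\bar X$ at a point above $P$. Then $L_P/K_P$ is Galois, and its group $G_P$ is the stabilizer at $P$. Write $e_P$ for its degree and $d_P$ for its different exponent. The point $P$ is *stacky* if $e_P>1$ and *wild* if $p\mid e_P$. The curve is *tame* if it has no wild points. As in [BP], the genus $g$ of $X$ is defined by
$$2g-2=\deg\Omega_X=2g(C)-2+\sum_P d_P/e_P. \tag{1}$$

Following [Ch], $X(\mathbf A)$ is the restricted product of the spaces $X(k_v)$ with respect to the sets $\mathcal X(\mathcal O_v)$, for an integral model $\mathcal X$. We write $\overline{X(k)}$ for the closure of the image of $X(k)$. We say that $X$ satisfies *strong approximation* if $\overline{X(k)}=X(\mathbf A)$.

### Previous results

Bhargava and Poonen [BP] proved the integral Hasse principle for $g<1/2$. Christensen [Ch, Theorem 1.0.1] strengthened this over number fields: if $g<1/2$, then $X(k)$ is dense in the adelic points with one place removed.

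The strongest previous results are due to Santens [Sa, Theorems 1.1 and 1.2]. For **tame** $X$ over any global field, he proved the following.

* If $\bar X$ is simply connected, which for tame curves forces $g<1$, then strong approximation holds.
* If $g<1$, finite descent is the only obstruction to strong approximation.
* If moreover $\pi_1(\bar X)$ is abelian, the Brauer–Manin obstruction is the only one.

### Results

Conditions involving $p$ are vacuous when $p=0$.

**Theorem A.** *Let $X$ be any stacky curve over a global field, with $X(\mathbf A)\ne\emptyset$. The following are equivalent.*

**(a)** *$X$ satisfies strong approximation.*

**(b)** *$g<1$ and $\bar X$ is simply connected.*

**(c)** *There is an isomorphism $C_\kappa\cong\mathbb P^1$ under which all stacky points lie in $\{0,\infty\}$ and, with $m=e_0$ and $(G,e,d)=(G_\infty,e_\infty,d_\infty)$:*

* (c1) *$m$ is prime to $e$ and to $p$;*
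* (c2) *$G$ has no quotient of order $p$;*
* (c3) *$m(d-e+1)<e$.*

For a torsor $Y\to X$ under a finite étale $k$-group $\Gamma$, let $X(\mathbf A)^Y$ be the set of adelic points $(x_v)$ whose classes $[Y_{x_v}]\in H^1(k_v,\Gamma)$ all come from one class in $H^1(k,\Gamma)$. Let $X(\mathbf A)^{\mathrm{Br}}$ be the Brauer–Manin set of $\operatorname{Br}X=H^2(X,\mathbb G_m)$.

**Theorem B.** *Let $X$ be any stacky curve of genus $g<1$ over a global field, with $X(\mathbf A)\neq\emptyset$. Then the universal cover of $\bar X$ is finite and descends to a torsor $Y\to X$. Moreover:*

1. *$\overline{X(k)}=X(\mathbf A)^Y$.*
2. *$\overline{X(k)}=X(\mathbf A)^{\mathrm{Br}}$ if and only if $\pi_1(\bar X)$ is abelian.*

Both theorems are new for wild curves. For tame curves, what they add to Santens's theorems is (a)⇒(b) and the "only if" in B(2). These converses adapt ideas of Minchev [Min] and Harari [Ha]. For example, over a number field the Brauer–Manin set is strictly larger than $\overline{X(k)}$ for every curve with coarse space $\mathbb P^1$ and stabilizer orders $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, or $(2,2,n)$ with $n\ge3$.

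**Examples.** In characteristics 2 and 3, the rigidification of $\overline{\mathcal M}_{1,1}$ has one stacky point. Its group is $A_4$ and $S_3$ respectively, and $d/e=7/6$ (see [KZ], [DY]). So (c) holds. In other characteristics the stabilizer orders are 2 and 3. Thus this curve satisfies strong approximation over every global field.

Condition (c) also allows arbitrarily complicated wild inertia. Take any finite Galois extension of $\kappa((1/u))$, put $t=u^N$ with $N$ large and prime to $p$, and form the Galois closure over $\kappa((1/t))$. All its upper ramification breaks are less than 1, which gives (c2) and (c3) with $m=1$.

**Method.** Simply connected tame curves are conics or weighted projective lines, and Santens's proof uses this description. It fails for wild curves. We work instead with the Laurent expansion of the coarse coordinate at the wild point. Lemma 3.1 shows that there are no unexpected $G$-invariant polar parts. This gives balls of radius one consisting of integral points. It also shows that poles at many auxiliary places overcome the Riemann–Roch obstruction to additive approximation.

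## 2. Preliminaries

Throughout, $S$ is a nonempty finite set of places containing the archimedean ones. It is large enough that $X$ has a smooth proper Deligne–Mumford model $\mathcal X$ over $\mathcal O_S$. Let $\mathfrak m_v\subset\mathcal O_v$ be the maximal ideal. Let $X^\circ\subset X$ be the open subscheme complementary to the stacky points.

**(F1)** Morphisms induce continuous maps on local and adelic points, and smooth morphisms induce open maps on $k_v$-points. Every point over a field lifts to some smooth chart. The set $\mathcal X(\mathcal O_v)$ is an open subset of $X(k_v)$. See [Ch, §§7, 9, 11, 13] and [Če1, §2]. Consequently $U(k_v)$ is open and dense in $X(k_v)$ for every dense open $U\subset X^\circ$.

**(F2)** A point of $X(k_v)$ that becomes integral over a finite unramified extension lies in $\mathcal X(\mathcal O_v)$. Indeed, let $R$ be the ring of integers of the extension. The ring $R\otimes_{\mathcal O_v}R$ is normal and the diagonal of $\mathcal X$ is finite. So the descent datum on the generic fibre extends uniquely.

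**(F3)** Let $F/\kappa(C)$ be finite and separable. Suppose that, for every $P$, every completion of $F$ above $P$ embeds in $L_P$ over $K_P$. Then the normalization of $\bar X$ in $F$ is a finite étale cover, because $F\otimes_{\kappa(C)}L_P$ is a product of copies of $L_P$.

**(F4)** If $g(C)=0$, then $\operatorname{Pic}\bar X$ is finitely generated of rank one, and its degree-zero subgroup is finite. Indeed, it is generated by the reduced points above the points $P$, and $e_P$ times such a point is the pullback of $\mathcal O(1)$.

**(F5)** Let $f\in z^{-N}(1+z\mathcal O_v[[z]])$ with $N\in\mathcal O_v^\times$, and let $0\ne\zeta\in\mathfrak m_v$. By Hensel's lemma, $f$ maps $\zeta(1+\mathfrak m_v)$ onto $\zeta^{-N}(1+\mathfrak m_v)$.

## 3. Invariant Laurent series

In this section $p>0$. Call a series
$$\psi=\sum_{n\le e}c_nz^{-n}\in k((z)),\qquad e\ge1,\quad c_e=1,$$
*admissible* if it has the following two properties.

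1. The derivative $\psi'=d\psi/dz$ has a pole.
2. For some finite separable extension $k'/k$, the series $\psi$ is fixed by a group $G$ of continuous $k'$-automorphisms of $k'((z))$, where $|G|=e$ and $G$ has no quotient of order $p$.

Fix an admissible $\psi$. Put $L=\kappa((z))$, $O=\kappa[[z]]$ and $K=L^G=\kappa((1/\psi))$. Let $a$ be the largest integer prime to $p$ with $c_a\ne0$. Then $a\ge1$ and $\operatorname{ord}\psi'=-a-1$.

**Lemma 3.1.** *If $h\in L$ and $\sigma h-h\in O$ for all $\sigma\in G$, then $h\in K+O$. In particular, if $h$ has a pole, its order is divisible by $e$.*

*Proof.* Let $M$ be the space of all such $h$, modulo $K+O=\kappa[\psi]+O$. The map $h\mapsto(\sigma h-h)_\sigma$ embeds $M$ in $H^1(G,O)$. The latter is a finitely generated $\kappa[[1/\psi]]$-module, and it is torsion because $H^1(G,L)=0$. Hence $\dim_\kappa M<\infty$.

The map $h\mapsto h^p$ is injective on $M$. To see this, suppose $h^p-f(\psi)\in O$ for a polynomial $f$. Differentiating gives $f'(\psi)\psi'\in O$. Since $\psi'$ has a pole, $f'=0$. Thus $f=f_1^p$ and $h-f_1(\psi)\in O$.

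An injective $p$-linear endomorphism of a nonzero finite-dimensional $\kappa$-space has a nonzero fixed vector, by Lang's theorem. So if $M\ne0$, there is $h\notin K+O$ with $h^p-h\in K+O$. The map $r\mapsto r^p-r$ is surjective on $O$, so we may arrange that $h^p-h\in K$. Then $\sigma\mapsto\sigma h-h$ is a nonzero homomorphism $G\to\mathbb F_p$, a contradiction. ∎

**Lemma 3.2.** *If $n>0$ and $c_n\ne0$, then the prime-to-$p$ part of $n$ is at most $a$.*

*Proof.* Suppose not. Let $q$ be the smallest power of $p$ such that $c_{q\alpha}\ne0$ for some $\alpha>a$ prime to $p$. Take the largest such $\alpha$. By the definition of $a$, we have $q\ge p$.

Write $\psi=w^q+r$ in $L$, where $w^q$ collects the terms with exponent divisible by $q$. Minimality of $q$ gives $\operatorname{ord}r\ge-aq/p$. For $\sigma\in G$ we have $(\sigma w-w)^q=r-\sigma r$, so
$$\operatorname{ord}(\sigma w-w)\ge-a/p.$$

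The operator $D=(1/\psi')\,d/dz$ is the unique continuous $\kappa$-derivation of $L$ sending $\psi$ to $1$. It therefore commutes with $G$. It also satisfies $\operatorname{ord}Df\ge\operatorname{ord}f+a$. Hence
$$\sigma(Dw)-Dw=D(\sigma w-w)\in O.$$
But $\operatorname{ord}w'=-\alpha-1$, so $Dw$ has a pole of order $\alpha-a$. Since $0<\alpha-a<e$, this contradicts Lemma 3.1. ∎

## 4. Approximation with prescribed poles

Let $\psi\in z^{-e}(1+z\mathcal O_S[[z]])$ with $e\ge1$. If $p=0$, assume $e\in\mathcal O_S^\times$. If $p>0$, assume that $\psi$ is admissible and $c_a\in\mathcal O_S^\times$.

For $v\notin S$, let $\Psi_v$ be the set of elements of $k_v$ of the form $\psi(\zeta)$, where $\zeta\neq0$ lies in the maximal ideal of a finite unramified extension of $k_v$.

**Proposition 4.1.** *Given nonempty open sets $U_v\subset k_v$ for $v\in S$, there is $x\in k$ with $x\in U_v$ for all $v\in S$ and $x\in\mathcal O_v\cup\Psi_v$ for all $v\notin S$.*

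We need two lemmas for $p>0$.

**Lemma 4.2.** *If $p>0$, $v\notin S$ and $0\ne\zeta\in\mathfrak m_v$, then $\psi(\zeta)+\mathcal O_v\subset\Psi_v$.*

*Proof.* Consider
$$H(T)=\psi\big(\zeta(1+\zeta^aT)\big)-\psi(\zeta)=\sum_n c_n\zeta^{-n}\big((1+\zeta^aT)^{-n}-1\big).$$
This is a power series in $T$ whose coefficients tend to zero. The summands with $n\le0$ have coefficients in $\mathfrak m_v$.

Let $n=p^jn_0>0$ with $p\nmid n_0$ and $c_n\neq0$. Then $n_0\le a$ by Lemma 3.2, and
$$(1+\zeta^aT)^{-n}=(1+\zeta^{ap^j}T^{p^j})^{-n_0}.$$
So the $n$th summand has integral coefficients and is congruent to $-n_0c_n\zeta^{(a-n_0)p^j}T^{p^j}$ modulo $\mathfrak m_v$. Thus $H$ has integral coefficients and
$$H(T)\equiv-a\sum_{j\ge0}c_{ap^j}T^{p^j}\pmod{\mathfrak m_v}.$$
The derivative of this polynomial is the unit $-ac_a$. By Hensel's lemma, for every $u\in\mathcal O_v$ the equation $H(T)=u$ has an integral solution in a finite unramified extension. ∎

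For a differential $\eta$ over $k_v$, let $\operatorname{Res}_v\eta\in\mathbb F_p$ be the absolute trace of its residue.

**Lemma 4.3.** *Let $p>0$ and let $\omega$ be a nonzero differential of $k$. For all but finitely many $v$, there is $0\ne\zeta\in\mathfrak m_v$ with $\operatorname{Res}_v(\psi(\zeta)\omega)\ne0$.*

*Proof.* Choose $\theta\in k\setminus k^p$. The Cartier operator is given by
$$\mathscr C\Big(\sum_{i=0}^{p-1}\theta^ib_i^p\,\frac{d\theta}\theta\Big)=b_0\frac{d\theta}\theta .$$
It satisfies $\operatorname{Res}_v(f\,\mathscr C\eta)=\operatorname{Res}_v(f^p\eta)$ for $f\in k_v$. For $n\ge1$ put
$$\omega_n=\sum_{j\ge0}\mathscr C^j(c_{np^j}\omega).$$
Then $\omega_n=0$ for $n>e$, and
$$c_n\omega=\omega_n-\mathscr C\omega_{pn}. \tag{2}$$

*Step 1: $\omega_n\ne0$ for some $n$ prime to $p$.* Suppose otherwise. Write $\omega=\beta\,d\theta/\theta$ and $\omega_{pn}=\sum_i\theta^ib_{n,i}^p\,d\theta/\theta$. Put $y_i=\sum_{n\ge1}b_{n,i}z^{-n}$ and $y=(y_0,\dots,y_{p-1})$. Define the additive polynomial
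$$R(u_0,\dots,u_{p-1})=\sum_i\theta^iu_i^p-u_0.$$
By (2), $\beta\psi\equiv R(y)\pmod{k[[z]]}$.

Since $k'/k$ is separable, the elements $1,\theta,\dots,\theta^{p-1}$ are linearly independent over $k'^p$. So if $u_i\in k'((z))$ have largest pole order $b>0$, then $R(u)$ has a pole of order exactly $pb$.

Taking $u=y$, we see that some $y_i$ has a pole of order $e/p$. Now take $u=\sigma y-y$ with $\sigma\in G$. Then $R(u)=\sigma R(y)-R(y)$ has no pole, so no $\sigma y_i-y_i$ has a pole. This contradicts Lemma 3.1.

*Step 2.* Let $N$ be the largest integer prime to $p$ with $\omega_N\neq0$. Take $v\notin S$ at which $\omega$ and all $\omega_n$ are regular and $\omega_N$ does not vanish. By (2),
$$\operatorname{Res}_v(\psi(\zeta)\omega)=\sum_{n\ge1}\operatorname{Res}_v\big(\zeta^{-n}\omega_n-\zeta^{-pn}\omega_{pn}\big)=\operatorname{Res}_v(f(\zeta)\omega_N),$$
where
$$f=\sum_{p\nmid n}(\omega_n/\omega_N)z^{-n}\in z^{-N}(1+z\mathcal O_v[z]).$$
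Apply (F5) to a nonzero element of $\mathfrak m_v^2$. It shows that the values of $f$ contain a coset of $\mathfrak m_v^{-1}$. The function $u\mapsto\operatorname{Res}_v(u\omega_N)$ is not constant on such a coset. ∎

*Proof of Proposition 4.1 for $p>0$.* Choose $u_v\in U_v$ and $N$ with $u_v+\mathfrak m_v^N\subset U_v$ for all $v\in S$. Put $u_v=0$ for $v\notin S$, and let $u=(u_v)\in\mathbf A$. Let
$$W=\prod_{v\in S}\mathfrak m_v^N\times\prod_{v\notin S}\mathcal O_v,\qquad Q=\mathbf A/(k+W).$$
Since $\mathbf A/k$ is compact, $Q$ is a finite $\mathbb F_p$-vector space.

Let $\iota_v:k_v\to\mathbf A$ be the inclusion of the $v$-component. For $v\notin S$, let $Q_v\subset Q$ be the set of classes of $\iota_v\psi(\zeta)$ with $0\ne\zeta\in\mathfrak m_v$. Let $B$ be the set of elements lying in infinitely many $Q_v$. As $Q$ is finite, $Q_v\subset B$ for almost all $v$.

By Serre duality, every nonzero linear form on $Q$ has the form $(x_v)\mapsto\sum_v\operatorname{Res}_v(x_v\omega)$ for a nonzero differential $\omega$ of $k$. By Lemma 4.3, no such form vanishes on $B$. So $B$ generates $Q$.

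The class of $-u$ is therefore a finite sum of elements of $B$. We can realize the summands at distinct places $v_1,\dots,v_r\notin S$. Thus there are $x\in k$ and nonzero $\zeta_i\in\mathfrak m_{v_i}$ with
$$x\in u+\sum_i\iota_{v_i}\psi(\zeta_i)+W.$$
We have $x\in U_v$ for $v\in S$. By Lemma 4.2, $x\in\Psi_{v_i}$ for each $i$. At all other places $x$ is integral. ∎

*Proof of Proposition 4.1 for $p=0$.* Fix $w\notin S$ and put
$$W_N=\prod_{v\in S}U_v\times\mathfrak m_w^{-N}\times\prod_{v\notin S\cup\{w\}}\mathcal O_v.$$
By additive strong approximation away from $w$, the increasing open sets $k+W_N$ cover $\mathbf A$. By compactness of $\mathbf A/k$, we have $k+W_N=\mathbf A$ for some $N$. Choose $0\neq\zeta\in\mathfrak m_w$ with $\zeta^{-e}\mathfrak m_w\supset\mathfrak m_w^{-N}$. There is $x\in k\cap(\iota_w\zeta^{-e}+W_N)$, and $x\in\Psi_w$ by (F5). ∎

## 5. Proof of (c)⇒(a)

Since $k$ may be imperfect, we first show that the stacky points have rational charts. The separability assertion below extends [BP, Lemma 7].

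**Lemma 5.1.** *Let $P\in C(\kappa)$ be fixed by $\operatorname{Aut}(\kappa/k)$. Suppose $G=G_P$ contains an element $\gamma\ne1$ of order prime to $p$. Then $P\in C(k)$, and there is an étale morphism $V\to X$ from a smooth curve with a point $o\in V(k)$ above $P$. If $s$ is a uniformizer at $o$, the action of $G$ on $L_P=\kappa((s))$ is defined over a finite separable extension of $k$.*

*Proof.* By [Ol, Theorem 11.3.1], étale locally on $C$ near $P$ we have $X=[V_1/G]$. Here $V_1$ is a smooth $k$-curve, and $G$ fixes a point $o_1\in V_1(\kappa)$ above $P$. The group $G$ acts on the cotangent line at $o_1$ by a character with image $\mu_n$, say. The kernel $G_1$ is a $p$-group, and is trivial if $p=0$.

Thus $\gamma$ acts nontrivially on this line, so its fixed scheme is étale over $k$ at $o_1$. Hence $o_1$ and $P$ are separable over $k$, and $P$ is rational. It also follows that the reduced preimage $\mathcal G\subset X$ of $P$ is an étale gerbe over $k$, with $\mathcal G_\kappa=BG$.

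The $n$th power of the conormal bundle of $\mathcal G$ has trivial stabilizer action. It therefore comes from $\operatorname{Spec}k$ and is trivial. A trivialization defines a $\mu_n$-torsor $\mathcal G'\to\mathcal G$ with $\mathcal G'_\kappa=BG_1$. Any splitting of
$$1\to G_1\to\pi_1(\mathcal G')\to\operatorname{Gal}(k^{\rm sep}/k)\to1$$
gives a $k$-point of $\mathcal G'$. A splitting exists because a field of characteristic $p>0$ has $p$-cohomological dimension at most one [Se, I.3.4 and II.2.2]. So $X$ has a $k$-point above $P$.

Lift this point to a $k$-point $o$ of a smooth chart. A smooth curve $V$ through $o$, transverse to the fibre, is étale over $X$ near $o$. Its completed local ring $k[[s]]$ is the universal deformation ring of the $k$-point of $X$. The automorphism group scheme of that point is finite étale over $k$ and acts on this ring. This proves the last assertion. ∎

Now assume (c). The conic $C$ has points everywhere locally, so $C\cong\mathbb P^1_k$. If $e=m=1$, then (a) is weak approximation on $\mathbb P^1$. If $e=1<m$, interchange $0$ and $\infty$. So we may assume $e>1$.

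By (c1), $e\ne m$, so each stacky point is fixed by $\operatorname{Aut}(\kappa/k)$. By (c2), $G$ is not a $p$-group. So Lemma 5.1 applies to each stacky point, and we may take the coordinate $t$ on $C$ to be defined over $k$.

The charts at $\infty$ and $0$ give expansions $t=\varphi(s)$ and $t=\varphi_0(s_0)$. If $m=1$, take $s_0=t$. Spread out these charts, their rational points and the inclusion $\mathbb G_m\subset X$. For large $S$ we get
$$m\in\mathcal O_S^\times,\qquad\varphi\in s^{-e}\mathcal O_S[[s]]^\times,\qquad\varphi_0\in s_0^m\mathcal O_S[[s_0]]^\times .$$

For $v\notin S$, a point $\tau\in k_v^\times\subset X(k_v)$ lies in $\mathcal X(\mathcal O_v)$ in each of the following cases.

* **(I)** $v(\tau)$ is a nonnegative multiple of $m$.
* **(II)** $\tau=\varphi(\zeta)$ for some nonzero $\zeta$ in the maximal ideal of a finite unramified extension of $k_v$.

Case (II) follows from (F2). In case (I), either $\tau\in\mathbb G_m(\mathcal O_v)$, or Hensel's lemma solves $\varphi_0(\zeta)=\tau$ in the maximal ideal of an unramified extension, and (F2) applies again.

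By (F1), after enlarging $S$, it suffices to prove the following. Given nonempty open sets $U_v\subset k_v^\times$ for $v\in S$, there is $\tau\in k^\times$ lying in $U_v$ for $v\in S$ and in $\mathcal X(\mathcal O_v)$ for $v\notin S$.

By weak approximation, choose $\tau_0\in k^\times$ lying in all the $U_v$. Let $c$ be the leading coefficient of $\varphi$. Since $\gcd(e,m)=1$, we can write $\tau_0=c\lambda^{-e}x_0^m$ with $\lambda,x_0\in k^\times$. Put $b=c\lambda^{-e}$, and define $\psi\in z^{-e}(1+zk[[z]])$ by
$$b\,\psi(z)^m=\varphi(\lambda z^m). \tag{3}$$
Note that $z^e\psi$ is a power series in $\lambda z^m$ with coefficients in $\mathcal O_S$.

**If $p>0$, then $\psi$ is admissible.** Embed $\kappa((s))$ in $\kappa((z))$ by $s=\lambda z^m$. The subfields $\kappa((s))$ and $\kappa((1/\psi))$ have coprime degrees $e$ and $m$ over $\kappa((1/t))$. Their compositum is therefore $\kappa((z))$, which is Galois over $\kappa((1/\psi))$ with group $G$. We have $\sigma(z)^m=\sigma(s)/\lambda$ and $p\nmid m$. So by Lemma 5.1 this action is defined over a finite separable extension of $k$. By (c2), $G$ has no quotient of order $p$.

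The different exponent is $d=\operatorname{ord}_s(1/\varphi)'$, so $\operatorname{ord}_s(s\varphi'/\varphi)=d-e+1$. Logarithmic differentiation of (3) and condition (c3) give
$$\operatorname{ord}_z(z\psi')=m(d-e+1)-e<0.$$
So $\psi'$ has a pole, and $\psi$ is admissible.

In any characteristic, choose $S'\supset S$ so that $\lambda\in\mathcal O_{S'}^\times$ and the hypotheses of §4 hold for $S'$. Put
$$U_v'=\begin{cases}\{x\in k_v^\times: bx^m\in U_v\},&v\in S,\\ \{x\in k_v^\times: bx^m\in\mathcal X(\mathcal O_v)\},&v\in S'\setminus S.\end{cases}$$
These sets are open. They are nonempty: the first contains $x_0$, and the second contains $\psi(\zeta)$ for small nonzero $\zeta$, by (3) and (II).

Apply Proposition 4.1 to $S'$ and the $U'_v$ to obtain $x\in k^\times$, and put $\tau=bx^m$. The required conditions hold at $S'$ by construction. For $v\notin S'$, the point $\tau$ satisfies (I) if $x\in\mathcal O_v$, and (II) if $x\in\Psi_v$. This proves (a). ∎

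## 6. Proof of (b)⇒(c)

We work over $\kappa$. By (1), $C=\mathbb P^1$. We use the following finite subgroups $\Delta\subset\mathrm{PGL}_2(\kappa)$ from Dickson's list, with the ramification indices at the branch points of $\mathbb P^1\to\mathbb P^1/\Delta$ [VM, Theorem 1]. Here $q$ is a power of $p$.

| $\Delta$ | Indices | Condition |
|---|---|---|
| dihedral, $A_4$, $S_4$, $A_5$ | $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ | indices prime to $p$ |
| $\mathrm{PGL}_2(\mathbb F_q)$ | $(q(q-1),\ q+1)$ | |
| $\mathrm{PSL}_2(\mathbb F_q)$ | $(q(q-1)/2,\ (q+1)/2)$ | $p$ odd |
| $A_5$ | $(6,5)$ | $p=3$ |

Every stacky point contributes at least $1/2$ to the sum in (1), and a wild point contributes at least $1$. The sum is less than $2$. So if there are three or more stacky points, they are tame and their orders form a triple in the first row. Move the three branch points of the corresponding cover to the stacky points. Then (F3) gives a nontrivial étale cover of $\bar X$, contrary to (b).

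Hence there are at most two stacky points, and at most one is wild. Place them in $\{0,\infty\}$ so that $m=e_0$ is prime to $p$.

Adjoining $t^{1/\gcd(m,e)}$ gives an étale cover by (F3), so (c1) holds. A quotient of $G$ of order $p$ would correspond to a subextension of $L_\infty$ given by $y^p-y=f(t)$ with $f$ a polynomial. The same equation would give a nontrivial étale cover. So (c2) holds.

It remains to prove (c3). Put $\delta=d-e+1$. In the tame case $\delta=0$, so assume $\infty$ is wild. Let $G_i$ be the lower ramification groups, and write $e=nq$ with $q=|G_1|$. By (c2), $n>1$. Hilbert's formula gives
$$\delta=\sum_{i\ge1}(|G_i|-1)\ge q-1.$$

Choose a uniformizer $s$ of $L_\infty$ on which a cyclic subgroup of $G$ of order $n$ acts by a faithful character. Then $t\in\kappa((s^n))$ and $\delta=\operatorname{ord}(s\,dt/ds)+e$. It follows that $n\mid\delta$ and $p\nmid\delta$. Write $\delta=nj$. By (1), the inequality $g<1$ reads
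$$m(\delta-1)<e. \tag{4}$$

Suppose (c3) fails. Then $r=mj-q\ge0$, and $r\ge1$ because $p\nmid mj$. Inequality (4) says $nr<m$. Multiplying by $j$ gives $\delta r<q+r$, that is,
$$r(\delta-1)<q.$$
So $\delta\le q$. Since $p\nmid\delta$, we get $\delta=q-1$ and $G_2=1$. As $1<n\le\delta$, we have $q\ge3$. The inequality $r(q-2)<q$ leaves two cases.

* If $r=1$, then $j$ divides both $q-1$ and $q+1$. So $j\in\{1,2\}$ and $(e,m)=(q(q-1)/j,\ (q+1)/j)$.
* If $q=3$ and $r=2$, then $j=1$ and $(e,m)=(6,5)$.

In each case the table provides a cover $\mathbb P^1\to\mathbb P^1/\Delta$ with indices $e$ at $\infty$ and $m$ at $0$. Its wild inertia consists of translations, so its second ramification group is also trivial. We show that, after rescaling $t$, its completion above $\infty$ is $L_\infty$.

Let $L/\kappa((1/t))$ be any Galois extension of degree $nq$ with trivial second ramification group. Put $u=t^{1/n}\in L$. The extension $L/\kappa((1/u))$ is elementary abelian with the single ramification break $1$. By Artin–Schreier theory it is generated by the roots of $y^p-y=\lambda u$, where $\lambda$ runs through a unique additive subgroup $\Lambda\subset\kappa$ of order $q$.

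Since $L/\kappa((1/t))$ is Galois, $\Lambda$ is stable under $\mu_n$. We have $n\mid q-1$ and $n\ge(q-1)/2>\sqrt q-1$, so $\mathbb F_p(\mu_n)=\mathbb F_q$. Thus $\Lambda$ is an $\mathbb F_q$-line. Rescaling $t$ carries any such line to any other.

After this rescaling, (F3) gives a nontrivial étale cover of $\bar X$. This contradiction proves (c3). ∎

## 7. Proof of (a)⇒(b)

### Étale covers

A point $x_0\in X^\circ(k)$ splits the fundamental exact sequence. Every Galois-stable finite quotient of $\pi_1(\bar X)$ then defines a geometrically connected torsor $Y\to X$, under a finite étale $k$-group $\Gamma$, with trivial fibre at $x_0$. These quotients are cofinal among all finite quotients. Fix such a torsor for the next two lemmas, which follow the method of [Min] and [Ha].

Recall that $[Y_x]=\xi$ exactly when $x$ lifts to the twist $Y^\xi$.

**Lemma 7.1.** *$X(\mathbf A)^Y$ is closed, and hence contains $\overline{X(k)}$.*

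*Proof.* The twists are étale over $X$, so by (F1) the map $x\mapsto[Y_x]$ is locally constant on $X(k_v)$. Hence every adelic point has an open neighbourhood on which, for a suitable $S$, the classes are constant at $S$ and unramified outside $S$.

Only finitely many $\xi\in H^1(k,\Gamma)$ have this local behaviour. Indeed, their splitting fields are separable of bounded degree and discriminant, so Hermite's theorem for global fields applies. Each $\xi$ defines a closed condition on adelic points. ∎

**Lemma 7.2.** *Let $1\ne\gamma\in\Gamma(\kappa)$. There are a finite place $v$, with $\Gamma_{k_v}$ constant, and a point $x_v\in X(k_v)$ such that $Y_{x_v}$ is unramified with Frobenius $\gamma$. The adelic point equal to $x_v$ at $v$ and to $x_0$ elsewhere is not in $X(\mathbf A)^Y$.*

*Proof.* Take a place $v$ of large norm that splits completely in the splitting field of $\Gamma$. Twist $Y\times_XX^\circ$ over $k_v$ by the unramified class with Frobenius $\gamma$. The twist has a smooth model whose special fibre is a geometrically connected curve, with genus and number of punctures bounded independently of $v$. The Weil bound and Hensel's lemma give a $k_v$-point. Let $x_v$ be its image.

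Suppose a global torsor $T$ has the local classes of the stated adelic point. Then $T(k_w)\ne\emptyset$ for all $w\ne v$. By Chebotarev's theorem, every element of the Galois group of the splitting field of $T$ fixes a point of $T(\kappa)$. The decomposition group at $v$ is cyclic, so $T(k_v)\ne\emptyset$. This contradicts $\gamma\neq1$. ∎

Now assume (a). Then $X^\circ(k)\ne\emptyset$, and the two lemmas show that $\bar X$ is simply connected. In particular $g(C)=0$, so $C=\mathbb P^1_k$.

If $p=0$, a stacky curve of genus at least 1 over $\kappa$ has a finite étale cover by a smooth projective curve, necessarily of genus at least 1. This is the theorem of Bundgaard–Nielsen and Fox; see [BN]. So $g<1$ in this case.

### Excluding $g\ge1$ when $p>0$

Suppose $p>0$ and $g\ge1$. We use first jets, in the spirit of Manin's and Buium–Voloch's work on the Mordell conjecture over function fields [BV].

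We first check that $H^0(X,\Omega_X^{\otimes p^r})\ne0$ for all large $r$. This can be tested over $\kappa$.

* If $g>1$, the sections of $\Omega_X^{\otimes N}$ are those of the divisor $NK_C+\sum_P\lfloor Nd_P/e_P\rfloor P$ on $\mathbb P^1$. Its degree tends to infinity with $N$.
* If $g=1$, then $\Omega_{\bar X}$ is torsion by (F4). Its order is a power of $p$, since nontrivial torsion of order prime to $p$ would give an étale cover.

Choose $\theta\in k\setminus k^p$ and put $E=\Omega_{X/\mathbb F_p}$. There is an exact sequence
$$0\to\mathcal O_X\,d\theta\to E\to\Omega_X\to0.$$
Let $J=\operatorname{Sym}(E)/(d\theta-1)$. Étale locally, $J=\mathcal O_X[\xi]$, where $\xi\in E$ lifts a generator of $\Omega_X$. Another choice replaces $\xi$ by $u\xi+b$ with $u$ a unit. So the subsheaf
$$J_N=\mathcal O_X+\sum_{r=0}^N\mathcal O_X\,\xi^{p^r}$$
is well defined, and $J_N/\mathcal O_X\cong\bigoplus_{r=0}^N\Omega_X^{\otimes p^r}$.

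Since $X$ is proper, $H^1(X,\mathcal O_X)$ is finite-dimensional. Hence, for large $N$, some global section $F$ of $J_N$ has nonzero image in $J_N/\mathcal O_X$.

Choose $S$ so large that $F$ extends over $\mathcal X$, that $d\theta$ generates $\Omega_{\mathcal O_S/\mathbb F_p}$, and that $\mathcal X(\mathcal O_v)\ne\emptyset$ for $v\notin S$. Let $R$ be $k$, or any $k_v$, or $\mathcal O_v$ with $v\notin S$. Then $\Omega_{R/\mathbb F_p}=R\,d\theta$. So an $R$-point $x$ gives a map $x^*E\to R$ sending $d\theta$ to $1$, and hence a value $F(x)\in R$. These values are compatible with the inclusions among the rings $R$.

On a dense open subscheme of $X^\circ\cap\mathbb A^1$ we have
$$F(\tau)=b(\tau)+\sum_ra_r(\tau)\,(d\tau/d\theta)^{p^r},$$
where $b$ and the $a_r$ are regular functions and the $a_r$ are not all zero. This is continuous on $k_v$-points. For each $v\in S$, choose a nonempty compact open set $U_v$ of such points. Put
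$$\mathcal U=\prod_{v\in S}U_v\times\prod_{v\notin S}\mathcal X(\mathcal O_v).$$
The values of $F$ at the rational points in $\mathcal U$ lie in $k$ and in a compact subset of $\mathbf A$. They therefore form a finite set $\Phi$.

No nonzero polynomial in $(\tau,d\tau/d\theta)$ vanishes on $U_v$. To see this, fix $\tau_0\in U_v$ and put $\tau=\tau_0+y^p+\theta z^p$ with $y,z\in k_v$ small. Then $d\tau/d\theta=d\tau_0/d\theta+z^p$, so the polynomial becomes a nonzero polynomial in $y$ and $z$.

Fix $v\in S$ and apply this to the numerator of $\prod_{c\in\Phi}(F-c)$. It shows that the condition $F(x_v)\notin\Phi$ defines a nonempty open subset of $\mathcal U$. This subset contains no rational point, contradicting (a). Theorem A is proved. ∎

**Remark 7.3.** Over a number field the sets $H^1(k_v,\Gamma)$ are finite, so Lemmas 7.1 and 7.2 remain valid with finitely many places removed. Theorem A therefore also characterizes the curves with $X(\mathbf A)\neq\emptyset$ for which the conclusion of Christensen's theorem holds.

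Over function fields, removing a place makes a real difference. By (F1) and additive strong approximation, every stacky curve containing $\mathbb A^1$ satisfies strong approximation away from one place. Such wild curves can have arbitrarily large genus.

## 8. Proof of Theorem B

A connected étale cover of $\bar X$ of degree $N$ is a stacky curve of canonical degree $N(2g-2)$. By (1), this degree is at least $-2$. So $\pi_1(\bar X)$ is finite, and the universal cover has genus less than 1.

The conic $C$ has points everywhere locally, so there is a point $x_0\in X^\circ(k)$. As in §7, the universal cover descends to a $\Gamma$-torsor $Y\to X$ with trivial fibre at $x_0$.

**Proof of (1).** Lemma 7.1 gives one inclusion. Conversely, let $(x_v)\in X(\mathbf A)^Y$, with global class $\xi$. Each $x_v$ lifts to a point $y_v\in Y^\xi(k_v)$. The map $Y^\xi\to X$ spreads out to a finite morphism, so almost all $y_v$ are integral.

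The stacky curve $Y^\xi$ satisfies (b). By Theorem A, $(y_v)$ lies in the closure of $Y^\xi(k)$. Hence $(x_v)\in\overline{X(k)}$. ∎

**Proof of (2) when $\pi_1(\bar X)$ is abelian.** The Brauer–Manin set is closed and contains $X(k)$, by local constancy of evaluation and global reciprocity (see [Sa, §4]).

Let $\Gamma^D$ be the Cartier dual of $\Gamma$. The Poitou–Tate sequence in flat cohomology,
$$H^1(k,\Gamma)\to{\prod_v}'H^1(k_v,\Gamma)\to\operatorname{Hom}\big(H^1(k,\Gamma^D),\mathbb Q/\mathbb Z\big),$$
is exact, even when $p$ divides $|\Gamma|$ [Če2, §1.2]. For $\chi\in H^1(k,\Gamma^D)$ we have $[Y]\cup\chi\in\operatorname{Br}X$. Hence $X(\mathbf A)^{\rm Br}\subset X(\mathbf A)^Y=\overline{X(k)}$. ∎

For the converse, put $Z=Y/[\Gamma,\Gamma]$ and let $\rho:Z\to X$ be the projection.

**Lemma 8.1.** *Every class in $\rho^*\operatorname{Br}X$ comes from $\operatorname{Br}k$.*

*Proof.* We use flat cohomology. For a regular noetherian Deligne–Mumford stack, restriction of $H^2(-,\mathbb G_m)$ to a dense open is injective [AM, Proposition 2.5]. Tsen's theorem therefore gives $\operatorname{Br}\bar X=0$. So every class in $\operatorname{Br}X$ dies over a finite extension of $k$. The Leray spectral sequence then gives a functorial injection
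$$\operatorname{Br}X/\operatorname{Br}k\hookrightarrow H^1(k,\operatorname{Pic}_{X/k}),$$
and likewise for $Z$.

The functor $\operatorname{Pic}_{X/k}$ is a quasi-separated group algebraic space locally of finite type [Bro], hence a group scheme. By (F4) it has dimension zero, and the degree gives an exact sequence
$$0\to T\to\operatorname{Pic}_{X/k}\to\mathbb Z\to0$$
with $T$ finite, possibly nonreduced. Since $H^1(k,\mathbb Z)=0$, it suffices to show that $\rho^*:T\to\operatorname{Pic}_{Z/k}$ is zero. We may check this over $\kappa$.

There is a functorial isomorphism
$$H^1(\bar X,T^D)\cong\operatorname{Hom}(T,\operatorname{Pic}_{\bar X/\kappa}),$$
and likewise for $\bar Z$. The proof is the same as for schemes [Mil, III.4.16]. The sheaf $\mathcal Ext^1(T,\mathbb G_m)$ vanishes, so the left side is $\operatorname{Ext}^1_{\bar X}(T,\mathbb G_m)$. The Leray sequence identifies this with the right side, because $H^1(\kappa,T^D)=0$ and $\bar X$ has a $\kappa$-point.

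It therefore suffices to show that every $T^D$-torsor on $\bar X$ becomes trivial on $\bar Z$. Over $\kappa$, the group $T^D$ is the product of an étale group and a connected group. The connected factor is trivial if $p=0$. Otherwise it is a successive extension of copies of $\alpha_p$ and $\mu_p$.

The maps $d$ and $d\log$ embed $H^1(\bar X,\alpha_p)$ and $H^1(\bar X,\mu_p)$ in $H^0(\bar X,\Omega_{\bar X})$. This is [Mil, III.4.14], whose exact sequences of étale sheaves hold on $\bar X$. That space is zero because $\deg\Omega_X<0$.

So every $T^D$-torsor comes from a torsor under the étale factor. Such a torsor splits on $\bar Z$, the maximal abelian étale cover of $\bar X$. ∎

**Proof of (2) when $\pi_1(\bar X)$ is not abelian.** Apply Lemma 7.2 with $1\ne\gamma\in[\Gamma,\Gamma](\kappa)$. The resulting adelic point is not in $X(\mathbf A)^Y=\overline{X(k)}$.

All its local classes become trivial in $H^1(k_v,\Gamma/[\Gamma,\Gamma])$, so it lifts to $Z(\mathbf A)$. By Lemma 8.1 and global reciprocity, it lies in $X(\mathbf A)^{\rm Br}$. This completes the proof of Theorem B. ∎

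We leave open whether a simply connected wild curve of genus at least 1 exists. By Theorem A, such a curve would fail strong approximation whenever it has an adelic point.
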